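\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
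\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Art}{\mathbf{Art}}

\begin{document}

\title[Semiregularity without degeneration]{Filtered Abel-Jacobi data and semiregularity without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G10, 14D15, 13D10}
\keywords{Semiregularity, differential graded Lie algebras, nilmanifolds}

\begin{abstract}
The semiregularity map of a complex submanifold of codimension $p$ annihilates all obstructions when its values are taken in the hypercohomology of $\Omega^{<p}$. We keep only the last $r$ terms of this complex and determine, for every $r$, exactly which small extensions still have their obstructions annihilated on all complex manifolds. For a compact submanifold with normal bundle $N$, all obstructions are annihilated as soon as $r\ge \min\{h^0(N),h^1(N)-1\}$. On the other hand Bloch's original map, which is the case $r=1$, fails to annihilate some obstructions of elliptic curves in compact nilmanifolds.
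\end{abstract}

\maketitle

\section*{Introduction}

The principle that semiregularity annihilates obstructions is well understood when the Hodge to de Rham spectral sequence degenerates. Let $Z$ be a closed submanifold of codimension $p$ in a complex manifold $X$. Bloch \cite{bloch} introduced the map $H^1(Z,N_{Z|X})\to H^{p+1}(X,\Omega_X^{p-1})$ and proved, for $X$ projective, that it annihilates the obstructions arising from the so-called simple small extensions. Buchweitz and Flenner \cite{BF} brought this theory to complex spaces and coherent sheaves, and Manetti \cite{Man07} treated all obstructions for $X$ compact K\"ahler.

For arbitrary $X$, Fiorenza and Manetti \cite{FM} constructed the formal Abel-Jacobi map, a morphism of deformation theories with unobstructed target. They deduced that every obstruction is annihilated by the composite map
\[ AJ_2\colon H^1(Z,N_{Z|X})\to H^{p+1}(X,\Omega_X^{p-1})\to \HH^{2p}(X;\mathcal{O}_X\to\cdots\to\Omega_X^{p-1}).\]
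The results of Iacono and Manetti \cite{IM}, Pridham \cite{Pri}, and Bandiera, Lepri and Manetti \cite{BLM} cover singular subvarieties and sheaves, with this same target. All of them reach Bloch's map through the injectivity of the second arrow.

Here we ask how much of the second arrow is really needed. For $r\ge1$ consider the \emph{truncated semiregularity map}
\[ \sigma_r\colon H^1(Z,N_{Z|X})\to \HH^{2p}(X;\Omega_X^{p-r}\to\cdots\to\Omega_X^{p-1}),\]
where $\Omega^i_X$ is placed in degree $i$. Up to sign, $\sigma_1$ is Bloch's map and $\sigma_r=AJ_2$ for $r\ge p$, so that
\[ \ker\sigma_1\subseteq\ker\sigma_2\subseteq\cdots\subseteq\ker\sigma_p=\ker AJ_2 .\]

The answer is suggested by the following heuristic argument. Let $X$ be compact and $q=\dim Z$. Think of the Douady space as the locus, defined by an ideal $J$, over which a family of real submanifolds $Z_x$ is complex. A linear form on the target of $\sigma_r$ is given by a $2q$-form $\Theta\in F^{q+1}$ such that $d\Theta\in F^{q+r+1}$. The function $f(x)=\int_{Z_x}\Theta$ belongs to $J$, and the linear form detects an obstruction precisely when $f$ is a minimal generator of $J$. By Stokes' theorem the partial derivatives of $f$ belong to $J^r$. If $\Theta$ is closed this forces $f=0$. In general we are left with a question which concerns the base ring alone.

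Keeping track of the higher syzygies of $J$ leads to the notion of \emph{$r$-simple} small extension (Definition~\ref{def.simple}). It is a purely algebraic condition, which for $r=1$ is the one used by Bloch.

\begin{maintheorem}
Let $r\ge1$ and let $e\colon 0\to\C\to B\to A\to0$ be a small extension of local Artin $\C$-algebras. The following conditions are equivalent:
\begin{enumerate}
\item $e$ is $r$-simple;
\item for every closed submanifold $Z$ of a complex manifold $X$ and every embedded deformation of $Z$ over $A$, the obstruction to lifting it to $B$ is annihilated by $\sigma_r$;
\item the same holds whenever $Z$ is a complex torus of dimension $r$ and $X$ is a compact nilmanifold with a left invariant complex structure.
\end{enumerate}
These conditions hold if $A$ has embedding dimension at most $r$, or if $\m_B^{2r+2}=0$. For every $r$ there is a small extension for which they fail.
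\end{maintheorem}

Every small extension is thus $r$-simple for large $r$, and the vanishing theorem of \cite{FM} is the limit case of the above statement. The dimension of the tori in (3) is the least possible. When $Z$ is compact and
\[ r\ge\min\{h^0(N_{Z|X}),\,h^1(N_{Z|X})-1\},\]
we prove that $\sigma_r$ annihilates all obstructions, whatever $X$ and $p$ are, and that it is the obstruction map of a morphism of deformation theories with abelian target (Theorem~\ref{thm.compact}). We also characterize the algebraic singularities of the Douady space at which Bloch's map always annihilates all obstructions (Theorem~\ref{thm.elliptic}). In particular, the K\"ahler hypothesis cannot be dropped from the theorem of \cite{Man07}, even for elliptic curves in compact manifolds.

For $r=1$ the implication $(1)\Rightarrow(2)$ is essentially due to \cite{bloch,BF}. Our proof for general $r$ adds a filtration to the formal Abel-Jacobi data of \cite{FM} and extends the scalars to the derived de Rham algebra of the base. This is close in spirit to \cite{Pri} and to the transgression of closed forms in \cite{PTVV}. The converse uses nilmanifolds, a known source of long differentials in the Hodge to de Rham spectral sequence \cite{BR}. Partial degeneration hypotheses for deformations of complex structures are studied in \cite{WX}. As in \cite{FM}, we only consider smooth $Z$. Our examples have large codimension, and we do not determine the least dimension of $X$ in which they occur.

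\tableofcontents

\section{Notational setup}\label{sec.setup}

We work over $\C$, and $\Art$ is the category of local Artin $\C$-algebras with residue field $\C$. We write $P=\C[[x_1,\ldots,x_n]]$ and denote by $\m$ its maximal ideal. A presentation $R=P/J$ is \emph{minimal} if $J\subseteq\m^2$; minimal presentations are unique up to isomorphism. For a vector space $W$ and a finite $P$-module $M$ we set $W\hot M=\varprojlim W\otimes M/\m^kM$. This is exact in $W$ and, by the Artin-Rees lemma, in $M$.

A \emph{small extension} is an exact sequence $e\colon 0\to\C\epsilon\to B\to A\to0$, with $B\to A$ a morphism in $\Art$. Given a local morphism $P/J\to A$, lift it to $P\to B$. The restriction of the lifting to $J$ has the form $u\epsilon$, with $u\in(J/\m J)^\vee$. If $J\subseteq\m^2$, then $u$ does not depend on the lifting. When $A=P/J$ is a minimal presentation we write $u=u_e$. For any $J$, every $u\in(J/\m J)^\vee$ comes from a small extension of $P/(J+\m^k)$, because $J\cap\m^k\subseteq\m J$ for large $k$.

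Let $\tg\subseteq\g$ be DG-Lie algebras concentrated in finitely many nonnegative degrees. By \cite[Section 4]{FM}, the deformation functor of the homotopy fiber of $\tg\hookrightarrow\g$ is the quotient by $\exp(\tg^0\otimes\m_A)$ of
\[ \MC(A)=\{\xi\in\g^0\otimes\m_A\mid e^\xi\ast0\in\tg^1\otimes\m_A\},\]
where the gauge action is
\[ e^\xi\ast y=y+\sum_{k\ge0}\frac{\ad_\xi^k}{(k+1)!}\bigl([\xi,y]-d_{\g}\xi\bigr).\]
The obstruction to lifting $\xi$ along $e$ is the class of $e^{\tilde\xi}\ast0$ in $H^1(\g/\tg)\otimes\C\epsilon$, where $\tilde\xi\in\g^0\otimes\m_B$ is any lifting.

A formal deformation over $R=P/J$ is represented by an element $\xi_0\in\g^0\hot\m$ such that
\[ e^{\xi_0}\ast0\in\tg^1\hot\m+\g^1\hot J.\]
The Maurer-Cartan equation shows that the image of $e^{\xi_0}\ast0$ in $(\g/\tg)^1\otimes J/\m J$ is a cocycle. We denote its class by
\[ \kappa\in H^1(\g/\tg)\otimes J/\m J .\]
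With $R\to A$, $e$ and $u$ as above, the obstruction of the induced deformation over $A$ is $\kappa(u)$. Hence, if the formal deformation is universal, the obstructions of the functor are exactly the elements $\kappa(u)$, $u\in(J/\m J)^\vee$.

\section{Zigzags and $r$-simple extensions}

By a \emph{semifree algebra} we mean a graded commutative DG-algebra $(Q,\delta)$ obtained by adjoining free variables $t_j$ of negative degree to $Q^0$, where $Q^0$ is either $P$ or a polynomial ring in some variables $x_i$. We call it \emph{finite} if $Q^0$ is a polynomial ring and there are finitely many variables altogether. A \emph{Tate resolution} of $P/J$ is a semifree algebra with $Q^0=P$ and finitely many variables in each degree, such that $H^*(Q)=H^0(Q)=P/J$, cf. \cite{Tate}.

The de Rham algebra $\Omega_Q=\bigoplus_k\Omega^k_Q$ is freely generated over $Q$ by the symbols $dx_i,dt_j$, and $k$ counts these symbols. The word degree always refers to the total degree, for which $d$ and $\delta$ are anticommuting derivations of degree $1$. We set $D=\delta+d$.

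Since $\Omega_Q$ is freely generated over $\Omega_{Q^0}$ by the $t_j$ and the $Dt_j$, sending all of them to zero gives a morphism of DG-algebras
\[ \pi\colon(\Omega_Q,D)\to(\Omega_{Q^0},d).\]
It is the quotient by the DG-ideal generated by $Q^{<0}$, and so it is natural in $Q$. We have $\pi(dt_j)=-\delta t_j$ if $t_j$ has degree $-1$, and $\pi(dt_j)=0$ otherwise.

\begin{definition}
A \emph{zigzag of length $r$} on $Q$ is a cocycle of degree $0$ of the complex $(\Omega_Q^{\ge1}/\Omega_Q^{>r},D)$. In other words it is an element $\phi=\phi_1+\cdots+\phi_r$ of degree $0$, with $\phi_k\in\Omega^k_Q$, such that
\[ \delta\phi_1=0,\qquad d\phi_k+\delta\phi_{k+1}=0\quad(1\le k<r).\]
Its \emph{equation} is the function $f_\phi=-\pi(\phi)\in Q^0$.
\end{definition}

For degree reasons the first term of a zigzag has the form
\begin{equation}\label{equ.phi1}
\phi_1=\sum_jh_j\,dt_j+\sum_jt_j\beta_j,\qquad h_j\in Q^0,\quad\beta_j\in\Omega^1_{Q^0},
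\end{equation}
where the sums run over the variables of degree $-1$.

\begin{lemma}\label{lem.equation}
Let $\phi$ be a zigzag of length $r$ and let $J=\delta(Q^{-1})$. Then $f_\phi\equiv\sum_jh_j\,\delta t_j\pmod{J^2}$, and the partial derivatives of $f_\phi$ belong to $J^r$. If $\phi$ is a coboundary, then $f_\phi\in J^2$.
\end{lemma}

\begin{proof}
The map $\pi$ sends an element of $\Omega_Q^k$ of degree $i$ into $J^{k-i}\Omega^i_{Q^0}$, and to zero if $i<0$. The first claim follows at once. The second follows from $df_\phi=-\pi(D\phi)$, since $D\phi\in\Omega_Q^{r+1}$ has degree $1$. Finally, if $\phi\equiv D\psi$ modulo $\Omega_Q^{>r}$, then $\pi(\psi)=0$ and so $f_\phi\in J^{r+1}$.
\end{proof}

\begin{definition}\label{def.simple}
For an ideal $J\subseteq\m$, we denote by $E_r(J)\subseteq J/\m J$ the space of classes of equations of zigzags of length $r$ on a Tate resolution of $P/J$. A small extension $e$ of $A$ is \emph{$r$-simple} if $u_e$ vanishes on $E_r(J)$, where $A=P/J$ is a minimal presentation.
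\end{definition}

Any two Tate resolutions map to each other over $P$, so $E_r(J)$ is well defined. Dropping the last term of a zigzag shows that $E_{r+1}(J)\subseteq E_r(J)$; thus an $r$-simple extension is $(r+1)$-simple.

\begin{remark}\label{rem.simple}
The space $E_1(J)$ consists of the classes of all $f\in J$ whose partial derivatives belong to $J$. Indeed, choose $g,g_i\in Q^{-1}$ with $\delta g=f$ and $\delta g_i=\de f/\de x_i$; then $dg+\sum g_i\,dx_i$ is a zigzag with equation $f$. By the conormal sequence it follows that $e$ is $1$-simple if and only if $d\epsilon\ne0$ in $\Omega_{B/\C}\otimes_BA$, which is the usual notion of simple extension, cf. \cite[Section 1]{BLM}. For radical $J$, the condition $E_1(J)=0$ is the containment $J^{(2)}\subseteq\m J$ studied in \cite{EM}.
\end{remark}

The use of integral dependence in the next lemma is classical for $r=1$, cf. \cite{Hubl}.

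\begin{lemma}\label{lem.vanishing}
Let $J\subseteq\m^2$ and $\mu=\dim J/\m J$. Then $E_r(J)=0$ in each of the following cases:
\begin{enumerate}
\item $r\ge\min\{n,\mu-1\}$;
\item $J$ is generated by a regular sequence;
\item $J$ is generated by weighted homogeneous polynomials, for some positive weights of the variables.
\end{enumerate}
Moreover, every small extension with $\m_B^{2r+2}=0$ is $r$-simple.
\end{lemma}

\begin{proof}
Assume $E_r(J)\neq0$. By Lemma~\ref{lem.equation} there is $f\in J\setminus\m J$ with partial derivatives in $J^r$. Write $J=(f)+J'$, where $J'$ has $\mu-1$ generators. Let $L\supseteq\C$ be a field and let $\gamma\colon P\to L[[s]]$ be a local morphism of $\C$-algebras with $\gamma(J)\ne0$. The chain rule gives
\[ \ord\gamma(f)>r\ord\gamma(J).\]
Hence $\ord\gamma(J)=\ord\gamma(J')$, and $\ord\gamma(f)>r\ord\gamma(J')$. By the valuative criterion \cite[Section 6.8]{HS}, $f$ is integral over $(J')^r$.

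The Brian\c{c}on-Skoda theorem \cite{LS} says that, if an ideal $I$ of a regular ring has $l$ generators, then the integral closure of $I^l$ is contained in $I$. The ideal $J'$ has a reduction with at most $\min\{n,\mu-1\}$ generators \cite[Section 8.3]{HS}. In case (1) we therefore get $f\in J'$, a contradiction. In case (2) the height of $J$ is $\mu$, while $J$ and $J'$ have the same radical, which is again a contradiction. In case (3), with weights $w_i$, every homogeneous component $f_k$ of $f$ has its partial derivatives in $J$. Thus $kf_k=\sum w_ix_i\,\de f_k/\de x_i\in\m J$, and $f\in\m J$ because this ideal is closed.

For the last claim, let $f\in J$ have partial derivatives in $J^r\subseteq\m^{2r}$. Then $(2r+1)f-\sum x_i\,\de f/\de x_i\in\m^{2r+2}$. So $f\in\m J+\m^{2r+2}$, and $f$ maps to zero in $B$.
\end{proof}

It will be useful to test simplicity on algebras which are not resolutions. Let $\rho\colon Q\to A$ be a morphism of DG-algebras with $Q$ semifree, and let $\tilde\rho\colon Q^0\to B$ be a morphism of algebras lifting it. For a zigzag $\phi$ we have $\tilde\rho(f_\phi)\in\C\epsilon$. This element does not depend on the lifting, since the partial derivatives of $f_\phi$ lie in the kernel of $\rho$.

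\begin{lemma}\label{lem.finite}
A small extension fails to be $r$-simple if and only if there are a finite semifree algebra $Q$, a morphism $\rho\colon Q\to A$ and a zigzag $\phi$ of length $r$ on $Q$ such that $\tilde\rho(f_\phi)\ne0$.
\end{lemma}

\begin{proof}
Every $\rho$ lifts to a morphism from $Q$ to a Tate resolution of $A$. The ``if'' part then follows from the naturality of $f_\phi$.

Conversely, let $A=P/J$ be a minimal presentation. Choose a semifree resolution $Q\to A$ with $Q^0=\C[x_1,\ldots,x_n]$ and finitely many variables in each degree. By flatness $\widehat Q=P\otimes_{Q^0}Q$ is a Tate resolution. The cohomology groups of $(\Omega_Q^k,\delta)$ are $A$-modules, so $\Omega^k_Q\to\Omega^k_{\widehat Q}=P\otimes_{Q^0}\Omega^k_Q$ is a quasi-isomorphism for every $k$. Therefore every zigzag on $\widehat Q$ is cohomologous to a zigzag on $Q$, which by Lemma~\ref{lem.equation} has the same equation modulo $J^2$. The latter involves finitely many variables, and so is defined on a finite semifree subalgebra.
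\end{proof}

\begin{proposition}\label{prop.nonsimple}
For every $r\ge1$ there exists a small extension which is not $r$-simple.
\end{proposition}

\begin{proof}
We use an example of Gabber \cite[Section 2]{MS}: there is a local algebra $C\neq\C$, the union of an increasing chain of algebras $C_i\in\Art$, such that $\Omega_{C/\C}=0$. Take a semifree resolution $Q\to C$ with $Q^0$ a polynomial ring. The semifree $Q$-module $(\Omega^1_Q,\delta)$ lives in degrees $\le1$, and its cohomology in degree $1$ is $\Omega_{C/\C}=0$. Hence its tensor powers over $Q$ have cohomology only in degrees $\le0$. Since $\Omega_Q^k$ is a direct summand of the $k$th tensor power, $H^1(\Omega^k_Q,\delta)=0$ for every $k$.

Let $\phi_0\in Q^0$ lift a nonzero element $\epsilon$ of the maximal ideal of $C$. By the above vanishing we can solve recursively $\delta\phi_{k+1}=-d\phi_k$ for $0\le k<r$. The forms $\phi_0,\ldots,\phi_r$ are defined on a finite semifree subalgebra $Q'$, which maps into some $C_i$. Put $B=C_i/\epsilon\m_{C_i}$ and $A=B/(\epsilon)$; by Nakayama's lemma $\epsilon\ne0$ in $B$.

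Adjoin to $Q'$ a variable $t$ with $\delta t=\phi_0$. The algebra $Q'[t]$ maps to $A$ and carries the zigzag $\phi=(\phi_1-dt)+\phi_2+\cdots+\phi_r$. Its equation is congruent to $-\phi_0$ modulo $\delta((Q')^{-1})$, and so maps to $-\epsilon\in B$. We conclude by Lemma~\ref{lem.finite}.
\end{proof}

\section{Filtered Abel-Jacobi data}

Let $(V,d_V)$ be a complex. Recall from \cite[Section 4]{FM} that a Cartan homotopy is a linear map $\bi\colon\g\to\End^*(V)$ of degree $-1$ such that
\[ [\bi_y,\bi_z]=0,\qquad \bi_{[y,z]}=[\bi_y,\bl_z],\qquad\text{where}\quad\bl_z=[d_V,\bi_z]+\bi_{d_{\g}z}.\]
These identities are preserved when the scalars are extended to a graded commutative DG-algebra.

\begin{definition}
A \emph{filtered Abel-Jacobi datum} consists of DG-Lie algebras $\tg\subseteq\g$ as in Section~\ref{sec.setup}, a bounded complex $V$ with a decreasing filtration by subcomplexes $F^k$, a cocycle $v\in F^0$ of degree $0$ and a Cartan homotopy $\bi\colon\g\to\End^*(V)$, such that
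\[ \bl_z(F^k)\subseteq F^k,\quad\bi_z(F^k)\subseteq F^{k-1}\quad(z\in\g),\qquad\bi_zv=0\quad(z\in\tg).\]
\end{definition}

Retaining only $F^0$ gives a formal Abel-Jacobi datum in the sense of \cite[Section 8]{FM}. Since $d_V\bi_zv=\bl_zv-\bi_{d_{\g}z}v$, the map $z\mapsto\bi_zv$ induces, for every $r\ge1$, two linear maps
\[ \tau_r\colon H^0(\g/\tg)\to H^{-1}(F^{-r}/F^0),\qquad\sigma_r\colon H^1(\g/\tg)\to H^0(F^{-r}/F^0).\]

Fix a formal deformation $\xi_0$ over $P/J$, with class $\kappa$, and a Tate resolution $Q$ of $P/J$. Put $\n=\m\oplus Q^{<0}$. The first step is to extend the deformation to $Q$.

\begin{lemma}\label{lem.lifting}
There are elements $\xi_k\in\g^k\hot Q^{-k}$, $k\ge1$, such that $\delta\xi_1\equiv e^{\xi_0}\ast0$ modulo $\tg\hot Q$, and such that the element $\xi$ defined by $e^\xi=\cdots e^{\xi_2}e^{\xi_1}e^{\xi_0}$ satisfies $e^\xi\ast0\in\tg\hot Q$. Here the gauge action is that of $(\g\hot Q,d_{\g}+\delta)$.
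\end{lemma}

\begin{proof}
Suppose that $\xi_0,\ldots,\xi_k$ have been chosen, and write
\[ y=(e^{\xi_k}\cdots e^{\xi_0})\ast0=\sum_{j\geq 0}y_j,\qquad y_j\in\g^{j+1}\hot Q^{-j}.\]
Assume by induction that $y_j\in\tg\hot Q$ for $j<k$. If $k>0$, the Maurer-Cartan equation gives
\[ \delta y_k=-d_{\g}y_{k-1}-\frac12\sum_{i+j=k-1}[y_i,y_j]\in\tg\hot Q.\]
Since $Q$ is a resolution, there is $\xi_{k+1}$ with $\delta\xi_{k+1}\equiv y_k$ modulo $\tg\hot Q$. For $k=0$ the same holds because $J=\delta(Q^{-1})$. Acting by $e^{\xi_{k+1}}$ leaves $y_j$ unchanged for $j<k$ and replaces $y_k$ by $y_k-\delta\xi_{k+1}$. The process stops because $\g$ is bounded.
\end{proof}

We now regard $\xi$ as an element of degree $0$ of $\g\hot\Omega$, where $\Omega=\Omega_Q/\Omega_Q^{>r}$. We denote by $D$ also the total differentials of $\g\hot\Omega$ and $V\hot\Omega$. All series below converge $\m$-adically, since $\g$ and $V$ are bounded and $\Omega$ is a finite $P$-module in each degree.

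\begin{lemma}\label{lem.exponential}
Let $Y=e^\xi\ast0$, computed in $(\g\hot\Omega,D)$. Then, as operators on $V\hot\Omega$,
\[ e^{-[D,\bi_\xi]}=e^{-\bl_\xi}\,e^{-\bi_Y}.\]
\end{lemma}

\begin{proof}
We have $\bl_\xi-[D,\bi_\xi]=\bi_{D\xi}$, and $[\bl_\xi,\bi_z]=\bi_{[\xi,z]}$ for $z$ of degree $1$. Hence $G(s)=e^{s\bl_\xi}e^{-s[D,\bi_\xi]}$ satisfies
\[ G'(s)=e^{s\bl_\xi}\,\bi_{D\xi}\,e^{-s\bl_\xi}G(s)=\bi_{z(s)}G(s),\qquad z(s)=e^{s\ad_\xi}D\xi.\]
The operators $\bi_{z(s)}$ commute with each other and $\int_0^1z(s)\,ds=-Y$. Therefore $G(1)=e^{-\bi_Y}$.
\end{proof}

\begin{theorem}\label{thm.abstract}
For every filtered Abel-Jacobi datum and every formal deformation over $P/J$ we have
\[ (\sigma_r\otimes\Id)(\kappa)\in H^0(F^{-r}/F^0)\otimes E_r(J).\]
Equivalently, $\sigma_r(\kappa(u))=0$ for every $u\in(J/\m J)^\vee$ vanishing on $E_r(J)$.
\end{theorem}

\begin{proof}
The element $c=e^{-[D,\bi_\xi]}v\in V\hot\Omega$ is a cocycle of degree $0$, because $[D,\bi_\xi]$ commutes with $D$. Write $Y=y+\omega$, where $y\in\tg\hot Q$ is the element $e^\xi\ast0$ of Lemma~\ref{lem.lifting} and
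\[ \omega=-\sum_{k\ge0}\frac{\ad_\xi^k}{(k+1)!}\,d\xi\in\g\hot\Omega^1_Q.\]
The operators $\bi_y$ and $\bi_\omega$ commute, and $\bi_yv=0$. By Lemma~\ref{lem.exponential},
\[ c=\sum_{k=0}^rc_k,\qquad c_k=\frac{(-1)^k}{k!}\,e^{-\bl_\xi}\,\bi_\omega^{\,k}\,v\in F^{-k}\hot\Omega_Q^k.\]

Let $\theta$ be a linear form on $H^0(F^{-r}/F^0)$, and let $\Theta\colon F^{-r}/F^0\to\C$ be a morphism of complexes inducing it. Then $\phi=(\Theta\otimes\Id)(c)$ is a cocycle of $\Omega$. It has no component in $\Omega^0_Q$, since $c_0\in F^0\hot Q$. Thus $\phi$ is a zigzag of length $r$.

It remains to compute its equation. Write $\xi_1\equiv\sum_jz_j\otimes t_j$ modulo $\g^1\hot\m Q^{-1}$, with $z_j\in\g^1$. By Lemma~\ref{lem.lifting}, $\kappa$ is represented by $-\sum_jz_j\otimes\delta t_j$. We have $\xi\equiv\sum_k\xi_k$ modulo $\g\hot\n^2$, and so $c_1\equiv\sum_k\bi_{d\xi_k}v$ modulo $V\hot\n\Omega^1_Q$. Only the term $k=1$ has coefficients in $V^0$. Hence
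\[ \phi_1\equiv-\sum_j\Theta(\bi_{z_j}v)\,dt_j\pmod{\n\Omega_Q^1}.\]
By Lemma~\ref{lem.equation} the class of $f_\phi$ in $J/\m J$ is $-\sum_j\Theta(\bi_{z_j}v)\,\delta t_j=(\theta\sigma_r\otimes\Id)(\kappa)$. So this element belongs to $E_r(J)$ for every $\theta$.
\end{proof}

To pass from obstructions to morphisms of deformation theories we use the following consequence of the theory of minimal models, for which we refer to \cite{LMDT}.

\begin{lemma}\label{lem.morphism}
Let $L$ be a DG-Lie algebra whose cohomology is finite dimensional and concentrated in positive degrees, and let $M$ be a complex with trivial bracket. Two linear maps $s_i\colon H^i(L)\to H^i(M)$, $i=1,2$, are induced by a morphism $L\to M$ in the homotopy category of DG-Lie algebras if and only if $s_2$ annihilates all obstructions.
\end{lemma}

\begin{proof}
The condition is necessary because $M$ is unobstructed. Conversely, let $(Q,\delta)$ be the completed Chevalley-Eilenberg algebra of a minimal $L_\infty$ model of $L$. Its generators of degree $1-i$ are dual to $H^i(L)$. An $L_\infty$ morphism to $H^*(M)$ is given by its coordinates, which are arbitrary cocycles without constant term in $Q$, of the appropriate degrees. The induced map in cohomology is given by their linear parts.

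Every linear form on $H^1(L)$ is a cocycle. Now let $\eta$ be a linear form on $H^2(L)$. Then $\delta\eta\in Q^0=P$ is the corresponding component of the Kuranishi map, and $\eta$ annihilates all obstructions if and only if $\delta\eta\in\m J$, where $J=\delta(Q^{-1})$. In this case $\delta\eta=\delta\eta'$ for some $\eta'\in\m Q^{-1}$, and $\eta-\eta'$ is a cocycle with linear part $\eta$. We apply this to the coordinates of $s_1$ and $s_2$, and take the other coordinates to be zero.
\end{proof}

\section{The truncated semiregularity maps of a submanifold}

Let $Z$ be a closed submanifold of pure codimension $p$ and dimension $q$ in a complex manifold $X$. Let $\g=A_X^{0,*}(T_X)$ be the Kodaira-Spencer algebra and $\tg$ the kernel of the surjection $\g\to A_Z^{0,*}(N_{Z|X})$. The homotopy fiber $\mathfrak{Hilb}_{Z|X}$ of $\tg\hookrightarrow\g$ controls the functor $\Hilb_{Z|X}$ of embedded deformations \cite[Thm. 5.2]{Man07}.

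The obstruction of Section~\ref{sec.setup} is, up to sign, the classical one. Indeed, a smooth lifting $\tilde\xi$ differs locally from a Maurer-Cartan lifting by $\epsilon\nu$, with $\nu$ a smooth vector field, and then $e^{\tilde\xi}\ast0\equiv\pm\epsilon\,\debar\nu$ modulo $\tg$. This is the Dolbeault representative of the \v{C}ech cocycle comparing the local holomorphic liftings.

By \cite[Section 9]{FM}, contraction is a Cartan homotopy on the complex of currents $D_X^{*,*}[2p]$, the operator $\bl_z$ is the holomorphic Lie derivative, and $\bi_z\int_Z=0$ for $z\in\tg$. Contraction lowers the holomorphic degree by one, while $\bl_z$ preserves it. Hence
\[ V=D_X^{*,*}[2p],\qquad F^k=D_X^{\ge p+k,*}[2p],\qquad v=\int_Z\]
is a filtered Abel-Jacobi datum. By the $\debar$-Poincar\'e lemma for currents,
\[ H^0(F^{-r}/F^0)=\HH^{2p}(X;\Omega_X^{p-r}\to\cdots\to\Omega_X^{p-1}),\]
and $\sigma_r$ is the map of the introduction. Similarly, up to sign, $\tau_r$ lifts the infinitesimal Abel-Jacobi map $AJ_1$ of \cite{FM}.

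\begin{theorem}\label{thm.simple}
On any complex manifold, $\sigma_r$ annihilates the obstruction to lifting an embedded deformation of a closed submanifold along an $r$-simple extension.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.abstract} to a minimal presentation $A=P/J$ and to $u=u_e$.
\end{proof}

By Lemma~\ref{lem.vanishing}, a small extension of $A$ is $r$-simple as soon as $r$ is at least the embedding dimension of $A$. Since $\sigma_r=\pm AJ_2$ for all $r\ge p$, we recover the fact that $AJ_2$ annihilates all obstructions.

\begin{theorem}\label{thm.compact}
Let $Z$ be a compact submanifold of an arbitrary complex manifold $X$, and let $R$ be the ring pro-representing $\Hilb_{Z|X}$. Let $r\ge1$ and assume that either
\[ r\ge\min\{h^0(N_{Z|X}),\,h^1(N_{Z|X})-1\},\]
or $R$ is a complete intersection, or $R$ is the completion of a positively graded algebra. Then $\sigma_r$ annihilates all obstructions, and there is a morphism
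\[ \mathfrak{Hilb}_{Z|X}\to\frac{D_X^{\ge p-r,*}}{D_X^{\ge p,*}}[2p-2]\]
in the homotopy category of DG-Lie algebras, with abelian target, whose tangent map is $\tau_r$ and whose obstruction map is $\sigma_r$.
\end{theorem}

\begin{proof}
In a minimal presentation $R=P/J$ we have $n=h^0(N_{Z|X})$. We also have $\mu\le h^1(N_{Z|X})$, because $H^1(Z,N_{Z|X})$ is a complete obstruction space. Thus $E_r(J)=0$ by Lemma~\ref{lem.vanishing}. Now apply Theorem~\ref{thm.abstract} to the universal formal deformation, and then Lemma~\ref{lem.morphism}.
\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{thm.compact}, assume that the differentials $d_1,\ldots,d_{r-1}$ of the Hodge to de Rham spectral sequence of $X$ with target in bidegree $(p-1,p+1)$ vanish. Then Bloch's map $\sigma_1$ annihilates all obstructions.
\end{corollary}

\begin{proof}
The kernel of $H^0(F^{-1}/F^0)\to H^0(F^{-r}/F^0)$ consists of the classes hit by these differentials, so $\ker\sigma_1=\ker\sigma_r$.
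\end{proof}

\begin{remark}\label{rem.duality}
Assume that $X$ is compact and let $\Theta\in A_X^{\ge q+1,*}$ be a $2q$-form with $d\Theta\in A_X^{\ge q+r+1,*}$. Since $\dim X=p+q$, evaluation on $\Theta$ vanishes on $F^0$ and on $d_VF^{-r}$. It therefore defines a linear form on the target of $\sigma_r$, whose value on $\sigma_r[z]$ is $\pm\int_Zz\contr\Theta$.
\end{remark}

\section{The nilmanifold of a family of commuting vector fields}

In this section we turn the common zeros of commuting vector fields into deformations of a torus inside a compact complex manifold.

Let $U=\C^m$, with positive integer weights assigned to the coordinates, and let $\Omega_U$ be the algebra of polynomial differential forms. Denote by $\mathfrak u$ the span of the homogeneous polynomial vector fields of negative weight. It is a finite dimensional nilpotent Lie algebra, and its action on $\Omega_U$ lowers the weight. We give it the opposite of the usual bracket, so that its group acts on $U$ on the left and $\exp(b)$ is the time one flow of $b$.

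\begin{definition}
A \emph{triangular datum} on $U$ consists of commuting vector fields $b_1,\ldots,b_r\in\mathfrak u$ vanishing at the origin, and of a subalgebra $\mathfrak t\subseteq\mathfrak u$ whose group acts simply transitively on $U$. We require that $\mathfrak t$ has a positive grading, unrelated to the weights, and a homogeneous basis with rational structure constants.
\end{definition}

Let $\mathfrak s=\C^r$ be the abelian Lie algebra, placed in degree $1$ and mapped to $\mathfrak u$ by the $b_a$. The free product $\mathfrak f=\mathfrak s\ast\mathfrak t$ is an ordinary Lie algebra, defined over $\mathbb Q$, with a positive grading whose pieces are finite dimensional. For large $N$ the morphism $\mathfrak f\to\mathfrak u$ factors through
\[ \mathfrak k=\mathfrak f/\mathfrak f_{>N},\]
and $\mathfrak s,\mathfrak t$ are subalgebras of $\mathfrak k$. Let $S,T\subseteq K$ be the corresponding simply connected groups, and let $\chi\colon K\to S=\C^r$ be the retraction which is trivial on $T$. The $\mathbb Q(i)$-points of $\mathfrak k$ form a rational structure on the underlying real Lie algebra, for which $\mathfrak s$ is rational. By Malcev's theory \cite[Section 5.1]{CG} there is a cocompact lattice $\Gamma\subset K$ such that $\Lambda=\Gamma\cap S$ is a lattice in $S$.

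Since $T$ acts simply transitively, the map
\[ K\to U\times K/T,\qquad g\mapsto(g\cdot0,\,gT),\]
is a $K$-equivariant isomorphism. We use it to give $K$ the left invariant complex structure of $U\times\overline{K/T}$, where the bar denotes the conjugate complex structure. This way of twisting a complex Lie group by a pair of complementary subgroups is known, cf. \cite{AS}. We set
\[ X=\Gamma\backslash K,\qquad Z=\Lambda\backslash S\subset X.\]

\begin{lemma}\label{lem.neighborhood}
The subset $Z$ is a complex submanifold of the compact complex manifold $X$, isomorphic to the torus $\Lambda\backslash\overline S$. A neighborhood of $Z$ in $X$ is isomorphic to a neighborhood of $\Lambda\backslash(\{0\}\times\overline S)\times\{0\}$ in
\[ \Lambda\backslash(U\times\overline S)\times\C^l\]
for some $l$, where $\Lambda$ acts diagonally on $U\times\overline S$.
\end{lemma}

\begin{proof}
Let $K_0=\ker\chi$. Multiplication gives an isomorphism $S\times K_0/T\to K/T$, under which $S$ acts by translations on the first factor, and $K_0/T$ is an affine space. As $S$ fixes $0\in U$, this identifies $Z\subset\Lambda\backslash K$ with the stated model. The covering $\Lambda\backslash K\to X$ is injective on the compact set $Z$, hence on a neighborhood of it.
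\end{proof}

The forms $\zeta_a=d\chi_a$ are left invariant, closed, and of type $(0,1)$ on $X$. Let $\rho\colon\C[U]\to A$ be an $A$-point of $U$, centered at the origin, at which all the $b_a$ vanish. It is fixed by $S$, and so $\Lambda\backslash(\{\rho\}\times\overline S)\times\{0\}$ is an embedded deformation $Z_\rho$ of $Z$ over $A$. Given a small extension and a lifting $\tilde\rho\colon\C[U]\to B$, we have
\[ \tilde\rho\circ b_a=\epsilon\,\nu_a,\qquad\text{with }\nu_a\in T_0U.\]

\begin{lemma}\label{lem.obstruction}
Up to sign, the obstruction to lifting $Z_\rho$ to $B$ is represented by the $S$-invariant form in $A_Z^{0,1}(N_{Z|X})$ whose value at the identity is $\sum_a\zeta_a\otimes\nu_a$.
\end{lemma}

\begin{proof}
The map $s\mapsto s\cdot\tilde\rho$ is $\Lambda$-equivariant, and so gives a global smooth lifting of $Z_\rho$. The constant map $\tilde\rho$ is locally a holomorphic lifting. We have $s\cdot\tilde\rho=\tilde\rho+\epsilon\,\nu(s)$ for a polynomial map $\nu\colon S\to T_0U$, and the obstruction is represented by $\pm\debar\nu$. Since $\nu$ is antiholomorphic on $\overline S$, we get $\debar\nu=d\nu=\sum_a\zeta_a\otimes s_*\nu_a$.
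\end{proof}

To detect this class we need differential forms defined on the whole of $X$. For $\mathfrak h=\mathfrak s,\mathfrak t,\mathfrak k$, with group $H$, let $C(\mathfrak h)$ be the complex of algebraic forms on $H\times U$ which are invariant under the diagonal left action of $H$. Evaluation along $\{1\}\times U$ identifies it with the total Chevalley-Eilenberg complex $\Omega_U\otimes\bigwedge\mathfrak h^\vee$. We filter it by $F^kC(\mathfrak h)=\Omega_U^{\ge k}\otimes\bigwedge\mathfrak h^\vee$ and call $D$ its differential. For instance
\[ C(\mathfrak s)=\Omega_U[\zeta_1,\ldots,\zeta_r],\qquad D=d-\sum_a\zeta_aL_{b_a},\]
where $L_{b_a}$ is the Lie derivative.

\begin{proposition}\label{prop.detect}
Let $\Phi=\Phi_1+\cdots+\Phi_r\in C(\mathfrak s)$, with $\Phi_k\in\Omega_U^k\otimes\bigwedge^{r-k}\mathfrak s^\vee$. Assume that $D\Phi\in F^{r+1}C(\mathfrak s)$ and that the form $\Phi_r\in\Omega_U^r$ is $\mathfrak t$-invariant. Write
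\[ \Phi_1=\sum_a\alpha_a\,\frac{\de}{\de\zeta_a}(\zeta_1\cdots\zeta_r),\qquad\alpha_a\in\Omega^1_U.\]
Then, for all large $N$, the map $\sigma_r$ does not annihilate the obstruction of Lemma~\ref{lem.obstruction} whenever $\sum_a\alpha_a(\nu_a)\ne0$.
\end{proposition}

\begin{proof}
Let $\mathfrak f^\vee$ be the graded dual of $\mathfrak f$. The complex $C(\mathfrak f)=\Omega_U\otimes\bigwedge\mathfrak f^\vee$ is the union of the complexes $C(\mathfrak k)$ as $N$ grows. The augmentation ideal of the enveloping algebra of a free product is the direct sum of the modules induced from the augmentation ideals of the factors. Hence $H_i(\mathfrak f)=H_i(\mathfrak s)\oplus H_i(\mathfrak t)$ for $i>0$, and the kernel $I$ of the surjection
\[ \textstyle\bigwedge\mathfrak f^\vee\to\bigwedge\mathfrak s^\vee\times_{\C}\bigwedge\mathfrak t^\vee\]
is acyclic.

The surjection $C(\mathfrak f)\to C(\mathfrak s)\times_{\Omega_U}C(\mathfrak t)$ has kernel $\Omega_U\otimes I$. Each graded piece $\Omega_U^k\otimes I$ of this kernel is acyclic: the weight on $\Omega_U^k$ gives an increasing exhaustive filtration, bounded below, whose quotients are sums of shifted copies of $I$. So our surjection induces a surjective quasi-isomorphism on $F^1/F^{r+1}$, which is then surjective on cocycles.

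By hypothesis the pair $(\Phi,\Phi_r)$ is a cocycle of the fiber product modulo $F^{r+1}$. For all large $N$ we thus find $\tilde\Phi\in F^1C(\mathfrak k)$ of degree $r$, which restricts to $\Phi$ and satisfies $D\tilde\Phi\in F^{r+1}C(\mathfrak k)$.

Let $\Psi$ be the pullback of $\tilde\Phi$ along the map $K\to K\times U$, $g\mapsto(g,g\cdot0)$. It is left invariant, and so descends to $X$. The projection $K\to U$ is holomorphic for the new complex structure, whence $\Psi\in A_X^{\ge1,*}$ and $d\Psi\in A_X^{\ge r+1,*}$. Therefore
\[ \Theta=\overline\zeta_1\wedge\cdots\wedge\overline\zeta_r\wedge\Psi\]
satisfies the conditions of Remark~\ref{rem.duality}, with $q=r$.

Let $z$ be the form of Lemma~\ref{lem.obstruction}. The restriction of $z\contr\Theta$ to $Z$ is $S$-invariant, and we compute it at the identity. The projection to $U$ is constant on $S$. So a term of $\tilde\Phi$ contributes only if it has exactly one differential along $U$ and this differential is the contracted one. Thus only $\Phi_1$ matters, and
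\[ (z\contr\Theta)|_Z=\pm\Bigl(\sum_a\alpha_a(\nu_a)\Bigr)\,\overline\zeta_1\wedge\cdots\wedge\overline\zeta_r\wedge\zeta_1\wedge\cdots\wedge\zeta_r.\]
Its integral is nonzero when $\sum_a\alpha_a(\nu_a)\ne0$.
\end{proof}

\section{Obstructions surviving semiregularity}

\begin{theorem}\label{thm.converse}
Let $e$ be a small extension of $A$ which is not $r$-simple. Then there are a compact nilmanifold $X$ with a left invariant complex structure, a complex torus $Z\subset X$ of dimension $r$, and an embedded deformation of $Z$ over $A$ whose obstruction along $e$ is not annihilated by $\sigma_r$.
\end{theorem}

\begin{proof}
Take $Q,\rho,\tilde\rho,\phi$ as in Lemma~\ref{lem.finite}. After a translation we may assume that $\rho(x_i)\in\m_A$ for every $i$. We first convert $\delta$ into $r$ commuting vector fields and $\phi$ into a cochain as in Proposition~\ref{prop.detect}, and then construct $\mathfrak t$.

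\smallskip
\emph{The vector fields.} Let $\theta_1,\ldots,\theta_r$ be anticommuting variables of degree $-1$. Let $U_0$ be the affine space with coordinates $x_i$ and $t_{j,I}$, where $I\subseteq\{1,\ldots,r\}$ has cardinality $-\deg t_j$. There is a unique morphism of graded algebras commuting with $d$ such that
\[ \ev\colon\Omega_Q\to\Omega_{U_0}[\theta_1,\ldots,\theta_r],\qquad\ev(x_i)=x_i,\quad\ev(t_j)=\sum_It_{j,I}\,\theta^I,\]
where $d\theta_a=0$. Define vector fields $b_a$ on $U_0$ by $b_a(x_i)=0$ and $b_a\ev(t_j)=\theta_a\ev(\delta t_j)$. Then
\begin{equation}\label{equ.ev}
L_{b_a}\circ\ev=\theta_a\cdot(\ev\circ\,\delta).
\end{equation}
Indeed both sides are derivations of degree $0$ along $\ev$, they commute with $d$, and they agree on the variables of $Q$.

It follows that $b_ab_c\ev(t_j)=\theta_c\theta_a\ev(\delta^2t_j)=0$, so the $b_a$ commute. They vanish at the origin because $\rho\delta=0$. Moreover $b_a(t_{j,I})$ only involves coordinates coming from variables of degree greater than $\deg t_j$. Choosing the weights inductively, we may therefore assume that all homogeneous components of the $b_a$ have negative weight.

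Extend $\rho$ and $\tilde\rho$ to $\C[U_0]$ by sending every $t_{j,I}$ to zero. Then the $b_a$ vanish at $\rho$, and
\begin{equation}\label{equ.nu}
\epsilon\,\nu_a=\sum_{\deg t_j=-1}\tilde\rho(\delta t_j)\,\frac{\de}{\de t_{j,\{a\}}}.
\end{equation}

\smallskip
\emph{The cochain.} Put $\Delta=\sum_a\frac{\de}{\de\theta_a}L_{b_a}$. The element $\ev(\delta\phi_k)$ is homogeneous of degree $k-1$ as a polynomial in the $\theta_a$. So \eqref{equ.ev} gives $\Delta\ev(\phi_k)=(r-k+1)\ev(\delta\phi_k)$, and the element
\[ \Phi^0=\sum_{k=1}^r(r-k)!\,\ev(\phi_k)\]
satisfies $(d+\Delta)\Phi^0=\ev(d\phi_r)$, which is a form of degree $r+1$ along $U_0$. Consider the isomorphism of left $\Omega_{U_0}$-modules $\Omega_{U_0}[\theta_1,\ldots,\theta_r]\to\Omega_{U_0}[\zeta_1,\ldots,\zeta_r]$ given by
\[ \theta_{a_1}\cdots\theta_{a_k}\mapsto(-1)^k\frac{\de}{\de\zeta_{a_1}}\cdots\frac{\de}{\de\zeta_{a_k}}(\zeta_1\cdots\zeta_r).\]
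It transforms $\de/\de\theta_a$ into multiplication by $-\zeta_a$, and hence $d+\Delta$ into $D$. In this way $\Phi^0$ becomes an element of degree $r$ of $F^1C(\mathfrak s)$, for the space $U_0$, with $D\Phi^0\in F^{r+1}C(\mathfrak s)$. In the notation of \eqref{equ.phi1}, the value of the corresponding form $\alpha_a$ at the origin is $-(r-1)!\sum_jh_j(0)\,dt_{j,\{a\}}$. By \eqref{equ.nu} and Lemma~\ref{lem.equation},
\begin{equation}\label{equ.nonzero}
\epsilon\sum_a\alpha_a(\nu_a)=-r!\,\tilde\rho(f_\phi)\ne0.
\end{equation}

\smallskip
\emph{The transitive algebra.} Rename the coordinates of $U_0$ as $z_1,\ldots,z_m$, and write $\Phi^0_r=\sum_Ig_I(z)\,dz^I$, where now $I=(i_1<\cdots<i_r)$. Put $I'=(i_2<\cdots<i_r)$. Let $U$ be the product of the bundle $\bigwedge^rT^*U_0$, with fiber coordinates $p_I$, and of an affine space with coordinates $y_I$. Lift the $b_a$ canonically to the bundle and let them act trivially on the $y_I$. The lifted fields commute, preserve the tautological form $\sum p_I\,dz^I$, and are tangent to $U_0=\{p=y=0\}$. Define
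\[ \Phi=\Phi^0+\sum_Ip_I\,dz^I-D\Bigl(\sum_Iy_I\,dz^{I'}\Bigr).\]
Then $\Phi\in F^1C(\mathfrak s)$; for $r=1$ this holds because $b_1(y_I)=0$. We still have $D\Phi\in F^{r+1}C(\mathfrak s)$. The restriction of $\Phi$ to $U_0$ is $\Phi^0$, so \eqref{equ.nonzero} remains true when $\rho$ and $\tilde\rho$ are regarded as points of $U$. In the coordinates $z_i$, $y_I$, $p'_I=p_I+g_I(z)$ we have
\[ \Phi_r=\sum_I(p'_I\,dz_{i_1}-dy_I)\wedge dz^{I'}.\]
This form is invariant under the Lie algebra $\mathfrak t$ spanned, in these coordinates, by
\[ \frac{\de}{\de z_i},\qquad\frac{\de}{\de p'_I}+z_{i_1}\frac{\de}{\de y_I},\qquad\frac{\de}{\de y_I}.\]
Its group acts simply transitively and its structure constants are integers. It is graded by giving degrees $1,1,2$ to the three kinds of fields.

Finally give $y_I$ the weight $w$, and $p_I$ the weight $w$ minus the weight of $dz^I$. The canonical lift of a homogeneous vector field is then homogeneous of the same weight, so $b_a\in\mathfrak u$. For large $w$ all the weights are positive and $\mathfrak t\subseteq\mathfrak u$. We have obtained a triangular datum, and Proposition~\ref{prop.detect} concludes the proof.
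\end{proof}

The Main Theorem is the combination of Theorems~\ref{thm.simple} and \ref{thm.converse}, Lemma~\ref{lem.vanishing} and Proposition~\ref{prop.nonsimple}. The next corollary shows that the dimension of $Z$ in Theorem~\ref{thm.converse} cannot be lowered, and that for every $r$ the inclusion $\ker\sigma_r\subseteq\ker AJ_2$ can be strict.

\begin{corollary}
Let $q,r\ge1$. The map $\sigma_r$ annihilates all obstructions, for all $q$-dimensional closed submanifolds of all compact complex manifolds, if and only if $r>q$.
\end{corollary}

\begin{proof}
On a manifold of dimension $p+q$, every current of degree at least $2p-1$ has holomorphic degree at least $p-q-1$. So $\sigma_r=\pm AJ_2$ for $r>q$. On the other hand, Proposition~\ref{prop.nonsimple} and Theorem~\ref{thm.converse} give a torus of dimension $q$ with an obstruction outside $\ker\sigma_q$, and $\ker\sigma_r\subseteq\ker\sigma_q$ for $r\le q$.
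\end{proof}

For Bloch's map we can also prescribe the singularity of the Douady space. Suppose that $\Hilb_{Z|X}$ is pro-represented by a power series ring over $P/J$. Setting the additional variables to zero changes neither $J/\m J$ nor $\kappa$. So the obstructions are still the elements $\kappa(u)$, $u\in(J/\m J)^\vee$.

\begin{theorem}\label{thm.elliptic}
Let $J\subseteq\m^2$ be generated by polynomials. There is an elliptic curve $Z$ in a compact nilmanifold $X$ such that $\Hilb_{Z|X}$ is pro-represented by a power series ring over $P/J$, and such that $\sigma_1(\kappa(u))=0$ if and only if $u$ vanishes on $E_1(J)$.

Consequently, Bloch's map annihilates all obstructions, for all compact submanifolds whose functor $\Hilb_{Z|X}$ is pro-represented by a power series ring over $P/J$, if and only if no $f\in J\setminus\m J$ has all its partial derivatives in $J$.
\end{theorem}

\begin{proof}
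Let $J_0\subset\C[x_1,\ldots,x_n]$ be an ideal generating $J$. The kernel of the linear map $d\colon J_0/J_0^2\to\Omega^1_{\C[x]}\otimes\C[x]/J_0$ commutes with completion. By Remark~\ref{rem.simple} we can thus choose generators $g_1,\ldots,g_m$ of $J_0$ such that $g_1,\ldots,g_k$ have their partial derivatives in $J_0$ and their classes span $E_1(J)$. Let $U$ have coordinates $x_i$, $y_j$ for $j\le m$, and $p_{ji}$ for $j\le k$. Put
\[ b=\sum_{j\le m}g_j\frac{\de}{\de y_j}+\sum_{j\le k}\sum_i\frac{\de g_j}{\de x_i}\frac{\de}{\de p_{ji}},\qquad
\mathfrak t=\Bigl\langle\frac{\de}{\de x_i},\ \frac{\de}{\de p_{ji}}+x_i\frac{\de}{\de y_j},\ \frac{\de}{\de y_j}\Bigr\rangle.\]
Giving weight $1$ to the $x_i$ and a large weight to the other coordinates, we get a triangular datum with $r=1$. Let $Z\subset X$ be the associated elliptic curve.

In the model of Lemma~\ref{lem.neighborhood}, $Z$ is a section of the projection onto $\Lambda\backslash\overline S$. So its deformations over $A$ are the $\Lambda$-equivariant holomorphic maps $\overline S\to(U\times\C^l)\otimes\m_A$. The components $x_i$ and those along $\C^l$ are periodic, hence constant. The component $y_j$ satisfies
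\[ y_j(s+\lambda)=y_j(s)+\lambda\,g_j(x),\qquad\lambda\in\Lambda.\]
Its derivative is periodic, so $y_j(s)=c\,\overline s+c'$. Then $c\,\overline\lambda=\lambda\,g_j(x)$ for all $\lambda\in\Lambda$, which forces $c=g_j(x)=0$. In the same way the $p_{ji}$ are constant. Therefore the deformations are the constant maps on which $J_0$ vanishes, and $\Hilb_{Z|X}$ is pro-represented by a power series ring over $P/J$.

For $j\le k$, the form $\Phi=dy_j-\sum_ip_{ji}\,dx_i$ is invariant under $b$ and $\mathfrak t$, and so satisfies the hypotheses of Proposition~\ref{prop.detect}. The obstruction $\kappa(u)$ is that of Lemma~\ref{lem.obstruction}, for a point with $y=p=0$, and the value of $\Phi$ on the corresponding vector $\nu_1$ is $u(g_j)$. So $\sigma_1(\kappa(u))\ne0$ if $u$ does not vanish on $E_1(J)$. The remaining implications follow from Theorem~\ref{thm.abstract} and Remark~\ref{rem.simple}.
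\end{proof}

\begin{example}
The polynomial $f=x_1^2x_2^2+x_1^5+x_2^5$ has an isolated critical point at the origin and does not belong to its Jacobian ideal in $P$, see \cite[Section 2]{MS}. By Nakayama's lemma it is a minimal generator of $J=(f,\de f/\de x_1,\de f/\de x_2)$, so $E_1(J)\ne0$. Theorem~\ref{thm.elliptic} gives an elliptic curve in a compact complex manifold with an obstruction which is not annihilated by Bloch's map. The obstruction is detected by the holomorphic $2$-form
\[ \overline\zeta\wedge(dy-p_1\,dx_1-p_2\,dx_2),\]
which is not closed. In particular Bloch's map of this curve is not the obstruction map of any morphism of deformation theories with unobstructed target. Here $n=2$ and $\mu=3$, so the bound of Lemma~\ref{lem.vanishing}(1) is sharp for $r=1$. We do not know whether it is sharp for larger $r$.
\end{example}

\end{document}
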